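\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\g}{\mathfrak{g}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Dpt}{\mathrm{Dpt}(J)}
\newcommand{\ob}{\overline{\omega}}

\begin{document}

\title[Maximal nilpotent complex structures: a short proof]
{A short proof of the structure theorem for maximal nilpotent complex structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\g$ be a $3$-step nilpotent Lie algebra with a complex structure $J$ that is maximal nilpotent, meaning that $\nu(J)=\dim_{\C}\g=n$. We give a short, self-contained proof of the structure theorem of Gao, Zhao and Zheng for the pair $(\g,J)$, and of their bounds on the first Betti number. The proof records how $[\g,\g]$ and $[\g,[\g,\g]]$ meet a canonical flag of ideals, and it needs no computation with structure constants. An example shows that, for $n\geq 6$, the alternation in the theorem may stop at the index $n-2$ and the lower bound on the Betti number is attained.
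\end{abstract}

\subjclass[2020]{17B30, 22E25 (Primary), 53C30 (Secondary)}
\keywords{nilpotent Lie algebras, maximal nilpotent complex structures, admissible coframes, first Betti number}

\maketitle
\tableofcontents

\section{Introduction}

Let $G$ be a simply connected nilpotent Lie group with a left invariant complex structure $J$, and let $\Gamma$ be a cocompact lattice. Much of the geometry of the nilmanifold $M=\Gamma\backslash G$ can be read from the Lie algebra $\g$ of $G$. See \cite{Nom} for de Rham cohomology, \cite{CFGU} for Dolbeault cohomology, \cite{Rol} for deformations, and \cite{LUV,Sal} for the restrictions that $J$ places on $\g$.

This note concerns the nilpotent complex structures of Cordero-Fern\'andez-Gray-Ugarte \cite{CFGU}. They have a step $\nu(J)$, which lies between the step $\nu(\g)$ of $\g$ and $n=\dim_{\C}\g$. Gao-Zhao-Zheng \cite{GZZ} showed that $\nu(J)\leq 3$ when $\nu(\g)=2$, whereas for every $n\geq3$ one can have $\nu(\g)=3$ and $\nu(J)=n$. They call $J$, or the pair $(\g,J)$, \emph{maximal nilpotent} (MaxN) if $\nu(J)=n$. Their main result is a structure theorem for MaxN pairs with $\nu(\g)=3$, and our purpose is to give a simpler proof of it.

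We first recall the terms in which it is stated, leaving the standard definitions to Section \ref{sec:flag}. Call a basis $\{\omega^k\}_{k=1}^n$ of the space $\g^{1,0}$ of $(1,0)$-forms an \emph{adapted coframe} if
\begin{equation}\label{eq:str}
d\omega^k=\sum_{i<j<k}A^k_{ij}\,\omega^i\wedge\omega^j+\sum_{i,j<k}B^k_{ij}\,\omega^i\wedge\ob^j,\qquad 1\leq k\leq n,
\end{equation}
and, for every $k\geq2$, some term containing $\omega^{k-1}$ or $\ob^{k-1}$ has a nonzero coefficient. As in \cite{GZZ}, an adapted coframe is \emph{admissible} if one of the following two mutually exclusive conditions holds at each index $k$:
\begin{enumerate}
\item[(D)] $d\omega^k+d\ob^k=0$;
\item[(I)] $d\omega^k$ and $d\ob^k$ are linearly independent modulo $\mathrm{span}_{\C}\{d\omega^i,d\ob^i \mid i<k\}$.
\end{enumerate}
The set of indices at which (D) holds is denoted by $\Dpt$. The next statement justifies the notation.

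\begin{proposition}[{\cite[Theorem 1.10 and Lemma 1.12]{GZZ}}]\label{prop:adm}
Every MaxN pair with $n\geq 2$ has an admissible coframe with $d\omega^1=0$ and $d\omega^2=\omega^1\wedge\ob^1$. All admissible coframes give the same set $\Dpt$.
\end{proposition}

Let $\g^0=\g$ and $\g^i=[\g,\g^{i-1}]$ be the descending central series, and let $V^i_{\C}$ be the space of complex valued $1$-forms vanishing on $\g^i$. The structure theorem reads as follows.

\begin{theorem}[{\cite[Theorem 1.13]{GZZ}}]\label{thm:main}
Suppose that $(\g,J)$ is MaxN, $\nu(\g)=3$ and $n\geq5$.
\begin{enumerate}[\rm(1)]
\item Let $3\leq k\leq n-2$. If $n-2\in\Dpt$, then $k\in\Dpt$ exactly when $k\equiv n-2\pmod 2$. If $n-2\notin\Dpt$, then $k\in\Dpt$ exactly when $k\not\equiv n-2\pmod 2$.
\item There is an admissible coframe with $d\omega^1=0$ and $d\omega^2=\omega^1\wedge\ob^1$ such that, for $3\leq k\leq n-2$,
\[
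k\notin\Dpt\iff\omega^k\in V^2_{\C},\qquad
k\in\Dpt\iff\omega^k\in V^3_{\C}\setminus V^2_{\C}.
\]
\item In this coframe, a form $\sum_{k=1}^{n-2}(a_k\omega^k+b_k\ob^k)$ with $a_k,b_k\in\C$ lies in $V^2_{\C}$ if and only if $a_k=b_k$ for all $k\in\Dpt$ with $3\leq k\leq n-2$.
\end{enumerate}
\end{theorem}

\begin{corollary}[{\cite[Corollary 1.14]{GZZ}}]\label{cor:betti}
Under the same hypotheses,
\[
\Big\lfloor\frac{3n-4}{2}\Big\rfloor\leq\dim_{\R}\g^1\leq\Big\lfloor\frac{3n-1}{2}\Big\rfloor,\qquad
\Big\lfloor\frac{n-2}{2}\Big\rfloor\leq\dim_{\R}\g^2\leq\Big\lfloor\frac{n+3}{2}\Big\rfloor,
\]
and every nilmanifold $M$ with Lie algebra $\g$ satisfies
\[
\Big\lfloor\frac{n+2}{2}\Big\rfloor\leq b_1(M)\leq\Big\lfloor\frac{n+5}{2}\Big\rfloor.
\]
\end{corollary}

The only earlier proof that we know of is the one in \cite[Section 5]{GZZ}. It uses $d^2=0$ to eliminate coefficients from \eqref{eq:str}, describes the elements of $V^1_{\C}$ and $V^2_{\C}$, and then compares up to three consecutive structure equations while modifying the coframe. Corollary \ref{cor:betti} is obtained there from a further case analysis of $\omega^{n-1}$ and $\omega^n$.

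We work with vectors instead. A MaxN pair has a canonical flag of ideals $F_k$ whose successive quotients are complex lines, and any real subspace of $\g$ leaves a trace of dimension $0$, $1$ or $2$ in each of these lines. One application of the Nijenhuis condition (Lemma \ref{lem:key}) leads to a cycle of four implications among such dimensions (Proposition \ref{prop:cycle}). All parts of the theorem follow from this cycle, and the corollary follows by adding up the dimensions. No result of \cite{GZZ} is assumed.

The identity behind Lemma \ref{lem:key}, namely $[JX,JY]=J[X,JY]$ for central $Y$, is not new. It underlies Rollenske's \cite[Lemma 3.2]{Rol}, and it is used for $2$-step algebras in \cite[Section 3]{GZZ}, by Zhang \cite{Zha} and by Barberis \cite{Bar}. Zhang also replaces differential forms by Lie brackets in characterizing nilpotent complex structures. What we add is the use of this identity modulo $F_{k+2}$, for each $k$, together with the dimension count.

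We close with an example, verified in Section \ref{sec:ex}. Its first $n-2$ equations are those of \cite[Example 1.4]{GZZ}.

\begin{example}\label{ex:sharp}
Let $n\geq6$. Put $\theta^k=\omega^k+\ob^k$, and split $\{3,\dots,n-2\}$ into the set $P$ of indices $k\not\equiv n\pmod2$ and the set $Q$ of indices $k\equiv n\pmod 2$. The equations
\begin{equation}\label{eq:ex}
\begin{cases}
d\omega^1=0,\qquad d\omega^2=\omega^1\wedge\ob^1,\\
d\omega^k=\sqrt{-1}\,(\omega^{k-1}\wedge\ob^1-\omega^1\wedge\ob^{k-1}), & k\in P,\\
d\omega^k=\omega^1\wedge\theta^{k-1}, & k\in Q,\\
d\omega^{n-1}=\omega^2\wedge\theta^{n-3}+\frac12(\omega^{n-2}\wedge\ob^1+\omega^1\wedge\ob^{n-2}),\\
d\omega^n=\omega^1\wedge\theta^{n-1}+\theta^2\wedge\omega^{n-2}
\end{cases}
\end{equation}
define a MaxN pair with $\nu(\g)=3$ and $\Dpt=\{1,2\}\cup P$. Neither $n-2$ nor $n-1$ is in $\Dpt$, so the alternation in Theorem \ref{thm:main}(1) does not extend to $k=n-1$. The associated nilmanifolds have $b_1=\lfloor\frac{n+2}{2}\rfloor$.
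\end{example}

\section{Maximal nilpotent complex structures and their flags}\label{sec:flag}

Let $\g$ be a real Lie algebra of dimension $2n$. When $\g$ is nilpotent, $\nu(\g)$ is the least $s$ with $\g^s=0$. Subspaces of $\g$ are real subspaces, and $1$-forms are $\R$-linear maps $\g\to\C$. Since $d\alpha(X,Y)=-\alpha([X,Y])$, a $1$-form is closed exactly when it vanishes on $\g^1$.

A \emph{complex structure} is a linear map $J$ of $\g$ with $J^2=-\mathrm{id}$ and
\begin{equation}\label{eq:nij}
[JX,JY]=J[JX,Y]+J[X,JY]+[X,Y],\qquad X,Y\in\g.
\end{equation}
The $(1,0)$-forms are those with $\omega\circ J=\sqrt{-1}\,\omega$, and \eqref{eq:nij} says that their differentials have no $(0,2)$-part. Following \cite{CFGU}, set
\[
\fa_0=0,\qquad \fa_j=\{X\in\g\mid[\g,X]+[\g,JX]\subseteq\fa_{j-1}\}.
\]
Thus $\fa_j$ is the largest $J$-invariant subspace whose bracket with $\g$ lies in $\fa_{j-1}$. The structure $J$ is \emph{nilpotent} if $\fa_t=\g$ for some $t$, and $\nu(J)$ is the least such $t$.

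The series $\fa_j$ increases, and it is constant as soon as two consecutive terms agree. Hence for a MaxN pair $\dim_{\C}\fa_j=j$ for $0\leq j\leq n$. Putting $F_k=\fa_{n+1-k}$, we obtain a flag
\[
\g=F_1\supset F_2\supset\dots\supset F_{n+1}=0
\]
in which every $F_k/F_{k+1}$ is a complex line. It satisfies
\begin{equation}\label{eq:flag}
[\g,F_k]\subseteq F_{k+1}\quad(k\leq n),\qquad
[\g,F_k]\not\subseteq F_{k+2}\quad(k\leq n-1),
\end{equation}
the second relation because $F_{k+1}$ is the largest $J$-invariant subspace whose bracket with $\g$ lies in $F_{k+2}$.

\begin{definition}
Let $(\g,J)$ be MaxN. A $1$-form has \emph{order} $k$ if it vanishes on $F_{k+1}$ but not on $F_k$. For a subspace $U\subseteq\g$, let $m_k(U)\in\{0,1,2\}$ be the real dimension of the image of $U\cap F_k$ in $F_k/F_{k+1}$.
\end{definition}

The following facts are immediate from linear algebra.
\begin{enumerate}
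\item[(M1)] $m_k(U)$ is monotone in $U$, $m_k(U+F_{k+1})=m_k(U)$, and $\sum_k m_k(U)=\dim_{\R}U$.
\item[(M2)] $m_k(U)=2$ if and only if $F_k\subseteq U+F_{k+1}$. Hence $m_k(U)\leq1$ if and only if some $1$-form of order $k$ vanishes on $U$, and this form can be taken to be real.
\item[(M3)] If $U$ is $J$-invariant, then $m_k(U)$ is $0$ or $2$.
\end{enumerate}
If $\alpha$ is a real form of order $k$, then
\[
\omega_\alpha=\alpha-\sqrt{-1}\,\alpha\circ J
\]
is a $(1,0)$-form of order $k$ with real part $\alpha$. In particular there are $(1,0)$-forms of every order $1,\dots,n$.

\begin{lemma}\label{lem:adapted}
On a MaxN pair, $(1,0)$-forms $\omega^1,\dots,\omega^n$ make up an adapted coframe if and only if $\omega^k$ has order $k$ for every $k$. Moreover, any pair $(\g,J)$ that has an adapted coframe is MaxN.
\end{lemma}

\begin{proof}
For a basis $\{\omega^k\}$ of $\g^{1,0}$, put $E_k=\bigcap_{i<k}\ker\omega^i$. The form $d\omega^j$ involves only indices less than $k$ exactly when $\omega^j([\g,E_k])=0$. Since $d\omega^j$ has no $(0,2)$-part, the basis is adapted exactly when the flag $\{E_k\}$ satisfies \eqref{eq:flag}.

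If each $\omega^k$ has order $k$, then these forms are a basis and $E_k=F_k$, so the basis is adapted.

Conversely, take an adapted coframe on any pair. Both remaining claims follow once we know that $E_k=\fa_{n+1-k}$, which we prove by descending induction from $E_{n+1}=0$. If $E_{k+1}=\fa_{n-k}$, then $E_k\subseteq\fa_{n+1-k}$. Were this inclusion strict, $\fa_{n+1-k}$ would contain some $Y\in E_j\setminus E_{j+1}$ with $j<k$. Then $E_j=\R Y+\R JY+E_{j+1}$, and so $[\g,E_j]\subseteq E_{k+1}+E_{j+2}=E_{j+2}$, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:adm}]
In an adapted coframe, the forms of order $k$ are those of the shape $a\omega^k+b\ob^k+(\text{terms of lower index})$ with $(a,b)\neq(0,0)$. So (I) fails at $k$ exactly when some form of order $k$ is closed. By (M2), this means $m_k(\g^1)\leq1$, a condition that does not involve the coframe. Every admissible coframe therefore gives
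\begin{equation}\label{eq:dpt}
\Dpt=\{k\mid m_k(\g^1)\leq1\}.
\end{equation}

For existence, start from any adapted coframe. Then $d\omega^1=0$, and after rescaling $\omega^2$ we have $d\omega^2=\omega^1\wedge\ob^1$. Thus (D) holds at $1$ and $2$. For each $k\geq3$ with $m_k(\g^1)\leq1$, replace $\omega^k$ by $\omega_\alpha$, where $\alpha$ is a closed real form of order $k$. The new coframe is adapted by Lemma \ref{lem:adapted}. It satisfies (D) when $m_k(\g^1)\leq 1$, and (I) otherwise.
\end{proof}

The proof also shows that an admissible coframe remains admissible if, for some $k\notin\Dpt$, we replace $\omega^k$ by any other $(1,0)$-form of order $k$.

\section{The structure theorem}\label{sec:proof}

\subsection{Brackets in a general MaxN pair}
Let $(\g,J)$ be MaxN, and put
\[
e_k=m_k(\g^2)\quad(1\leq k\leq n),\qquad r_k=m_{k+1}([\g,F_k])\quad(1\leq k\leq n-1).
\]
By \eqref{eq:flag} and \eqref{eq:dpt},
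\begin{equation}\label{eq:r}
1\leq r_k\leq m_{k+1}(\g^1);\qquad\text{in particular,}\quad r_k=2\ \Longrightarrow\ k+1\notin\Dpt.
\end{equation}

\begin{lemma}\label{lem:key}
Let $k\leq n-1$, and let $U$ be a subspace with $[\g,U]\subseteq F_{k+2}$. If $m_k(U+JU)>0$, then $r_k=2$.
\end{lemma}

\begin{proof}
Consider the congruence
\[
J[X,Y]\equiv[JX,Y]\pmod{F_{k+2}}\qquad\text{for all }X\in\g.
\]
It holds for $Y\in U+F_{k+1}$, since both sides then lie in $F_{k+2}$. It holds for $Y=JZ$ with $Z\in U$, since \eqref{eq:nij} gives $[JX,JZ]\equiv J[X,JZ]$. By (M3) and (M2) we have $F_k\subseteq U+JU+F_{k+1}$, so it holds for all $Y\in F_k$. Hence $[\g,F_k]+F_{k+2}$ is $J$-invariant. The positive number $r_k$ is then $2$, by (M1) and (M3).
\end{proof}

\begin{lemma}\label{lem:e}
\leavevmode
\begin{enumerate}[\rm(a)]
\item If $k\in\Dpt$ and $k\geq3$, then $e_k\geq1$.
\item If $k\notin\Dpt$ and $k\leq n-1$, then $e_{k+1}\geq r_k\geq1$.
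\end{enumerate}
\end{lemma}

\begin{proof}
(a) Suppose that $e_k=0$, and let $U=\g^1\cap F_{k-1}$. Then $[\g,U]\subseteq\g^2\cap F_k\subseteq F_{k+1}$, while $m_{k-1}(U)\geq r_{k-2}\geq1$. Lemma \ref{lem:key} gives $r_{k-1}=2$, so $k\notin\Dpt$ by \eqref{eq:r}.

(b) By \eqref{eq:dpt} and (M2), $F_k\subseteq\g^1+F_{k+1}$. Hence $[\g,F_k]\subseteq\g^2+F_{k+2}$, and (M1) applies.
\end{proof}

\subsection{MaxN pairs with $\nu(\g)=3$}
Assume now that $\nu(\g)=3$, so that $\g^2$ is central, and put $\fm=\g^2+J\g^2$. For $k\leq n-1$ we have
\begin{equation}\label{eq:central}
e_k\leq1,\qquad\text{and}\qquad m_k(\fm)>0\ \Longrightarrow\ r_k=2.
\end{equation}
Indeed, $e_k=2$ would mean $F_k\subseteq\g^2+F_{k+1}$, whence $[\g,F_k]\subseteq F_{k+2}$, contrary to \eqref{eq:flag}. The implication is Lemma \ref{lem:key} with $U=\g^2$.

\begin{proposition}\label{prop:cycle}
For $3\leq k\leq n-2$,
\[
k\in\Dpt\iff e_k>0\iff m_k(\fm)>0\iff r_k=2.
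\]
\end{proposition}

\begin{proof}
The three implications from left to right are Lemma \ref{lem:e}(a), the inclusion $\g^2\subseteq\fm$, and \eqref{eq:central}. If $k\notin\Dpt$, then $r_k\leq e_{k+1}\leq1$ by Lemma \ref{lem:e}(b) and \eqref{eq:central}, because $k+1\leq n-1$. This closes the cycle.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
(1) Let $3\leq k\leq n-3$. If $k\in\Dpt$, then $r_k=2$ by Proposition \ref{prop:cycle}, so $k+1\notin\Dpt$ by \eqref{eq:r}. If $k\notin\Dpt$, then $e_{k+1}>0$ by Lemma \ref{lem:e}(b), so $k+1\in\Dpt$ by Proposition \ref{prop:cycle}. Thus membership in $\Dpt$ alternates along $3,\dots,n-2$, which is the assertion.

(2) Write $D=\Dpt\cap\{3,\dots,n-2\}$. A $(1,0)$-form lies in $V^2_{\C}$ exactly when it vanishes on $\fm$. For $k\in D$ we have $m_k(\fm)=2$ by Proposition \ref{prop:cycle} and (M3), so (M2) shows that
\begin{equation}\label{eq:none}
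V^2_{\C}\ \text{contains no $(1,0)$-form whose order is in $D$.}
\end{equation}
For each of the other indices $k\in\{3,\dots,n-2\}$ we have $m_k(\fm)=0$. Choose a real form $\alpha$ of order $k$ vanishing on $\fm$, and replace $\omega^k$ by $\omega_\alpha$ in the coframe of Proposition \ref{prop:adm}. The coframe remains admissible, and $\omega_\alpha\in V^2_{\C}$ because $\fm$ is $J$-invariant. Since $V^3_{\C}$ contains every $1$-form, (2) follows.

(3) The space $V^2_{\C}$ is stable under conjugation. It contains $\omega^1$ and $\omega^2$, as $\g^2\subseteq F_3$, and hence it contains $\omega^k$ and $\ob^k$ for all $k\leq n-2$ outside $D$. For $k\in D$ it contains the closed form $\omega^k+\ob^k$. Therefore
\[
\sum_{k=1}^{n-2}(a_k\omega^k+b_k\ob^k)\equiv\sum_{k\in D}(a_k-b_k)\,\omega^k\pmod{V^2_{\C}}.
\]
The right side is either zero or a $(1,0)$-form whose order is in $D$. By \eqref{eq:none}, it lies in $V^2_{\C}$ exactly when $a_k=b_k$ for all $k\in D$.
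\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:betti}]
With $D$ as above, the alternation gives $\lfloor\frac{n-4}{2}\rfloor\leq|D|\leq\lfloor\frac{n-3}{2}\rfloor$.

We have $m_1(\g^1)=0$, and $m_k(\g^1)\geq1$ for $k\geq2$ by \eqref{eq:r}. So (M1) and \eqref{eq:dpt} give
\begin{equation}\label{eq:b1}
2n-\dim_{\R}\g^1=\sum_{k=1}^n\big(2-m_k(\g^1)\big)=1+|\Dpt|.
\end{equation}
If $n-1\in\Dpt$, then $e_{n-1}>0$ by Lemma \ref{lem:e}(a), so $r_{n-1}=2$ by \eqref{eq:central}, and $n\notin\Dpt$. As $1,2\in\Dpt$, the number \eqref{eq:b1} is $|D|+3$ or $|D|+4$. It therefore lies between $\lfloor\frac{n+2}{2}\rfloor$ and $\lfloor\frac{n+5}{2}\rfloor$, which gives the bounds on $\dim_{\R}\g^1$. By Nomizu's theorem \cite{Nom}, invariant forms compute the de Rham cohomology of $M$, so the number \eqref{eq:b1} is also $b_1(M)$.

Finally, $e_1=e_2=0$, so (M1), Proposition \ref{prop:cycle} and \eqref{eq:central} give
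\[
\dim_{\R}\g^2=|D|+e_{n-1}+e_n .
\]
Here $e_{n-1}+e_n$ is at most $3$ by \eqref{eq:central}, and at least $1$ by Lemma \ref{lem:e} with $k=n-1$. The bounds on $\dim_{\R}\g^2$ follow.
\end{proof}

\section{Example \ref{ex:sharp}}\label{sec:ex}

Note that $n-3\in P$ and $n-2\in Q$. Adding the equations \eqref{eq:ex} to their conjugates gives
\[
d\theta^k=0\quad(k\in\{2\}\cup P),\qquad d\theta^{n-1}=\theta^2\wedge\theta^{n-3}.
\]
Hence $d^2\omega^k=0$ for $k\in\{1,2\}\cup Q$. For $k\in P$ we have $d\omega^{k-1}=\omega^1\wedge\phi$, where $\phi$ is $\ob^1$ or $\theta^{k-2}$. In either case
\[
d^2\omega^k=\sqrt{-1}\,(\omega^1\wedge\phi\wedge\ob^1+\omega^1\wedge\ob^1\wedge\overline{\phi})=0.
\]
For the last two equations,
\begin{align*}
d^2\omega^{n-1}&=\big(1-\tfrac12-\tfrac12\big)\,\omega^1\wedge\ob^1\wedge\theta^{n-3}=0,\\
d^2\omega^n&=-\omega^1\wedge\theta^2\wedge\theta^{n-3}-\theta^2\wedge\omega^1\wedge\theta^{n-3}=0.
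\end{align*}
So \eqref{eq:ex} defines a Lie algebra with a complex structure and an adapted coframe. The pair is MaxN by Lemma \ref{lem:adapted}.

If $d\alpha\in\bigwedge^2V^i_{\C}$, then $\alpha\in V^{i+1}_{\C}$. Thus $V^2_{\C}$ contains $\theta^{n-1}$, the forms $\theta^k$ for $k\in P$, and the forms $\omega^k,\ob^k$ for $k\in\{1,2\}\cup Q$. Every right side of \eqref{eq:ex} then lies in $\bigwedge^2V^2_{\C}$, so $\g^3=0$. Lemma \ref{lem:e} with $k=3$ shows that $\g^2\neq0$, and so $\nu(\g)=3$.

For $k\in\{1,2\}\cup P$, condition (D) holds and $d\omega^k$ has no $(2,0)$-part. The $(2,0)$-parts of the remaining $d\omega^k$ are
\[
\omega^1\wedge\omega^{k-1}\ \ (k\in Q),\qquad\omega^2\wedge\omega^{n-3},\qquad\omega^1\wedge\omega^{n-1}+\omega^2\wedge\omega^{n-2},
\]
and these are linearly independent. Comparing $(2,0)$-parts and $(0,2)$-parts shows that (I) holds at these indices. Hence $\Dpt=\{1,2\}\cup P$.

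The real and imaginary parts of the $\omega^k$ have rational structure constants, so by Malcev's criterion \cite{Mal} the simply connected group of $\g$ has a cocompact lattice. By \eqref{eq:b1}, the quotient has $b_1=3+|P|=\lfloor\frac{n+2}{2}\rfloor$.

\end{document}
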